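\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}

\title{Composable security and maximum loss of Gaussian-modulated\\ quantum key distribution with a digital homodyne receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous-variable quantum key distribution with Gaussian-modulated coherent states is usually analyzed as if the receiver recorded exact quadrature values. A real receiver saturates at some cut-off $\alpha$ and reports one of $D$ levels, so that its data do not bound the covariance matrix. Here we give an explicit composable key length for the homodyne protocol that uses only these digital data and holds against general attacks. When the converter obeys a Nyquist-type condition, the resulting rate equals the one known for collective Gaussian attacks, up to a finite-size term and a term proportional to the square root of the saturation probability. This square root is optimal. We construct an intercept-resend attack that reproduces all the digital statistics and defeats every source and every classical post-processing once the loss is too high. The two results match to leading order: for large $\alpha$ in shot-noise units and $\ln D=o(\alpha^2)$, the smallest usable transmissivity of a pure-loss link is $\exp[-(1/4+o(1))\alpha^2]$.
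\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant users, Alice and Bob, generate a secret key over a channel controlled by an eavesdropper, Eve~\cite{review}. Its continuous-variable (CV) version can be built from telecom components. In the simplest protocol~\cite{GG02}, Alice sends Gaussian-modulated coherent states and Bob homodynes a randomly chosen quadrature. Eve's information is then bounded through the covariance matrix (CM) of the data, by the extremality of Gaussian states~\cite{extremal}.

A complete data processing for this protocol was developed by Mountogiannakis \textit{et al.}~\cite{source}, and the finite-size terms were later refined~\cite{improved}. The composable key rate of Ref.~\cite{source} relies on two assumptions. Eve's attack is collective and Gaussian, and parameter estimation (PE) uses Bob's exact outcomes, which are discretized only afterwards. For heterodyne detection the first assumption has been removed~\cite{Lev15,Lev17}, most recently without active symmetrization~\cite{Lev26}, but these proofs also use an ideal detector.

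In practice, Bob only sees the output of an analog-to-digital converter (ADC). Lupo pointed out that Gaussian extremality cannot be applied directly to such data~\cite{Lupo}. Saturation opens attacks when it is left unmonitored~\cite{Qin}, and it affects entanglement tests and uncertainty relations~\cite{range}. Finite range has been included in a proof for squeezed states, which does not recover the Gaussian rate~\cite{Furrer}. It has also been included in proofs for discrete modulation and heterodyne detection, against collective~\cite{LupoOuyang,Kanitschar} and general attacks~\cite{Kamin}, where the rate comes from a numerical optimization.

In this work we remove both assumptions for the homodyne protocol, and we determine the loss that a digital receiver can tolerate. Our first result is the key length of Eq.~(\ref{key}), valid against general attacks with no bound on the energy that reaches Bob. The main observation is that a state which rarely saturates one quadrature is almost band-limited in the other. Sheppard's correction for rounded data~\cite{Sheppard} therefore applies to any state that Eve may prepare, with an error that Bob can certify.

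Our second result is an attack that no monitoring of the data can reveal. Unlike the known intercept-resend limit~\cite{Namiki}, it works at zero excess noise, where an ideal receiver gives a key at every distance. Together, the two results fix the maximum loss at $(1.0857\ldots+o(1))\,\alpha^2$~dB; see Eq.~(\ref{reach}). To our knowledge, neither result was known. Our constants are explicit but large, and we do not claim better rates than Refs.~\cite{source,Lev26} at the block sizes considered there.

We proceed as follows. Sec.~\ref{sec:sec} describes the protocol and derives its composable key length. Sec.~\ref{sec:loss} evaluates the rate, presents the attack and obtains the maximum loss. Sec.~\ref{sec:end} concludes, and three appendices contain the longer estimates.

\section{Digitized protocol and security analysis\label{sec:sec}}

\subsection{General description}

We use shot-noise units, $[\hat q,\hat p]=2i$. Entropies and rates are in nats, while string lengths are in bits. Alice sends a coherent state whose two mean quadratures are independent zero-mean Gaussian variables of variance $\mu-1>0$. Bob measures the quadrature selected by a uniform bit $J\in\{q,p\}$, and we call $x$ Alice's variable for that quadrature. Detector inefficiency and electronic noise are assigned to the channel, as in the worst-case setting of Ref.~\cite{source}.

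Bob's analog outcome $y$ is not accessible. His ADC has an even number $D\ge4$ of bins, with thresholds
\begin{equation}
-\alpha,\,-\alpha+\delta,\dots,\alpha,\qquad \delta=\frac{2\alpha}{D-2}.
\end{equation}
It returns the index $K\in\{0,\dots,D-1\}$ of the bin containing $y$, to which we assign the value $y_K=[K-(D-1)/2]\delta$. The two outer bins are unbounded, and we call their outcomes saturated. Set $a:=\alpha+4$. Throughout this section we assume the Nyquist-type condition
\begin{equation}
a\delta\le2\pi,\quad\text{i.e.,}\quad D\ge2+\alpha(\alpha+4)/\pi. \label{nyq}
\end{equation}
In particular, $\delta\le\pi/2$ and $|y_K|\le a$.

In the entanglement-based picture~\cite{Gauss}, Alice heterodynes mode $A$ of a two-mode squeezed vacuum of variance $\mu$. If her outcome is $(v_q,v_p)$, then $\gamma x=v_q$ for $J=q$ and $\gamma x=-v_p$ for $J=p$, where $\gamma=\sqrt{(\mu+1)/(\mu-1)}$. We keep this as the definition of $x$ for any state of $A$. Operators without a subscript act on Bob's mode $B$.

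\subsection{Gaussian reference and Holevo bound}

For a state of $AB$ with finite energy, define
\begin{align}
\mu'&=\tfrac12\langle\hat q_A^2+\hat p_A^2\rangle,\qquad b=\tfrac12\langle\hat q^2+\hat p^2\rangle,\nonumber\\
c&=\tfrac12\langle\hat q_A\hat q-\hat p_A\hat p\rangle .
\end{align}
For the centered Gaussian state with CM blocks $\mu'\mathbf I$, $b\mathbf I$ and $c\,\mathrm{diag}(1,-1)$, Eve's Holevo information on $y$ is~\cite{Gauss}
\begin{align}
&\chi(\mu',b,c)=g(\nu_+)+g(\nu_-)-g(\nu_0),\\
&2\nu_\pm=\sqrt{(\mu'+b)^2-4c^2}\pm(\mu'-b),\label{nupm}\\
&\nu_0^2=\mu'(\mu'-c^2/b),\label{nu0}
\end{align}
where $g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2$.

Before the protocol, the parties fix a reference link with transmissivity $0<T<1$ and excess noise $\xi>0$. This is a design choice and places no restriction on Eve. Its Gaussian state $\omega_0$ has moments $\mu$,
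\begin{equation}
b_0=1+T(\mu-1+\xi),\qquad c_0=\sqrt{T(\mu^2-1)},
\end{equation}
and satisfies $\nu_\pm,\nu_0>1$. Let $\chi_0$ and $\chi_\mu,\chi_b,\chi_c$ be the value and the partial derivatives of $\chi$ at this point. Let $p_0(y)$ be the centered Gaussian density of variance $b_0$, and $P_0(K)$ its bin probabilities.

We need Gaussian extremality~\cite{extremal} in a linear form. A tangent bound on $\chi$ is also used in Ref.~\cite{Lev26}. Take any finite-energy state $\omega$ of $AB$, purified by $E$. For fixed $J$, call $p(y)$ the density of $y$ and $\omega_y$ the conditional state of $A$. Monotonicity of the relative entropy gives
\begin{equation}
S(\omega\|\omega_0)\ge S(p\|p_0)+\int p(y)S(\omega_y\|\omega_{0,y})\,dy .
\end{equation}
The conditional state of $AE$ is pure, so Eve's information is $I(y:E)=S(\omega)-\int p(y)S(\omega_y)dy$. Hence
\begin{align}
I(y:E)+S(p\|p_0)\le&-\tr\omega\ln\omega_0\nonumber\\
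&+\int p(y)\tr\omega_y\ln\omega_{0,y}\,dy. \label{dpi}
\end{align}

Up to a constant, $\ln\omega_0$ is a linear combination of the three operators that define $\mu'$, $b$ and $c$. For $J=q$, $\ln\omega_{0,y}$ is a combination of $1$, $(\hat q_A-c_0y/b_0)^2$ and $\hat p_A^2$. For $J=p$, it is the same combination of $1$, $(\hat p_A+c_0y/b_0)^2$ and $\hat q_A^2$. Averaged over $J$, the right side of Eq.~(\ref{dpi}) is thus an affine function of $(\mu',b,c)$. Choosing $\omega$ Gaussian shows that this function lies above $\chi$ and touches it at the reference point. It is therefore the tangent plane.

Binning cannot increase the left side of Eq.~(\ref{dpi}), which becomes $\E[-\ln P_0(K)]-H(K|E)$. We conclude that
\begin{align}
H(K|JE)\ge{}&\E[-\ln P_0(K)]-\chi_0-\chi_\mu(\mu'-\mu)\nonumber\\
&-\chi_b(b-b_0)-\chi_c(c-c_0). \label{tangent}
\end{align}

\subsection{Parameter estimation from digital data}

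Let us express $b$ and $c$ through $x$ and $K$. For the moment, consider a unit vector $\phi$ on $ABE$ such that, for $\hat r=\hat q,\hat p$,
\begin{equation}
\|\hat r^2\phi\|\le a^2,\quad \|\hat r_A\phi\|\le\sqrt\mu,\quad \|\hat r_A\hat r\phi\|\le a\sqrt\mu. \label{tame}
\end{equation}
The first condition implies $\|\hat r\phi\|\le a$. Let $s^2$ be the larger of the two saturation probabilities.

Write $[q]=q+e(q)$ for the midpoint of the cell of $\delta\mathbb Z$ that contains $q$. The functions $e$ and $e^2-\delta^2/12$ have period $\delta$ and zero mean, and they are bounded by $\delta/2$ and $\delta^2/6$. We also need the even function $u(r)$ that equals $1$ for $|r|\le\alpha$, $\cos^2[\pi(|r|-\alpha)/8]$ for $\alpha\le|r|\le a$, and $0$ beyond. It obeys $|u'|\le\pi/8$ and $|u''|\le\pi^2/32$.

Suppose that two vectors $\phi_1,\phi_2$ have momentum in $[-a,a]$. Their position wavefunctions, which take values in the space of $AE$, contain only wavenumbers in $[-a/2,a/2]$. The integrable function $q\mapsto\langle\phi_1(q)|\phi_2(q)\rangle$ then has a continuous Fourier transform that vanishes outside $(-a,a)$. By Eq.~(\ref{nyq}), it vanishes at all nonzero multiples of $2\pi/\delta$, so the $\delta$-periodization of the function is constant. Therefore
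\begin{equation}
\langle\phi_1|h(\hat q)|\phi_2\rangle=0 \label{alias}
\end{equation}
for every bounded $\delta$-periodic $h$ with zero mean. This is an operator form of Widrow's quantization theorem~\cite{Sheppard}.

Let $O$ be either of the operators
\begin{equation}
O_1=2\hat qe(\hat q)+e(\hat q)^2-\frac{\delta^2}{12},\qquad O_2=\hat q_Ae(\hat q),
\end{equation}
and put $\tilde\phi=u(\hat p)\phi$. The vectors $\tilde\phi$, $\hat q\tilde\phi$ and $\hat q_A\tilde\phi$ have momentum in $[-a,a]$, so Eq.~(\ref{alias}) gives $\langle\tilde\phi|O|\tilde\phi\rangle=0$. Since $\|\phi-\tilde\phi\|\le s$, we get
\begin{equation}
|\langle\phi|O|\phi\rangle|\le s\,(\|O\phi\|+\|O\tilde\phi\|).
\end{equation}
The commutator of $\hat q$ with $u(\hat p)$ has norm at most $\pi/4$, so $\|\hat q\tilde\phi\|\le a+1$. It follows that
\begin{align}
|\langle O_1\rangle|&\le[(2a+1)\delta+\delta^2/3]s\le15s,\\
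|\langle O_2\rangle|&\le\delta\sqrt\mu\,s.
\end{align}

The recorded value $y_K$ differs from $[q]$ only in saturation, where $0\le[q]^2-y_K^2\le q^2+\delta|q|$ and $|[q]-y_K|\le|q|$. By the Cauchy--Schwarz inequality and Eq.~(\ref{tame}), replacing $[q]$ by $y_K$ changes Bob's second moment by at most $(a^2+2\pi)s$, and the correlation with $\hat q_A$ by at most $a\sqrt\mu s$. The same holds with the quadratures exchanged. Using $[\hat q]^2=\hat q^2+\delta^2/12+O_1$, we obtain
\begin{align}
|b-\E(y_K^2)+\delta^2/12|&\le(a^2+22)\,s,\label{shepb}\\
|c-\gamma\E(xy_K)|&\le(a+\delta)\sqrt\mu\,s.\label{shepc}
\end{align}
In view of Eq.~(\ref{tangent}), we assign to each round the score
\begin{align}
f(x,K):={}&-\ln P_0(K)-\chi_0-\chi_c(\gamma xy_K-c_0)\nonumber\\
&-\chi_b(y_K^2-\delta^2/12-b_0). \label{score}
\end{align}

\subsection{Entropy bound without an energy assumption\label{sec:ent}}

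Eve need not respect Eq.~(\ref{tame}). In the spirit of dimension reduction~\cite{Upadhyaya,LupoOuyang}, we compare her state with a nearby one that does. Let $\psi$ be any unit vector on $ABE$ with bounded photon number in $A$, finite-dimensional $E$, and $\langle\hat q_A^2\rangle=\langle\hat p_A^2\rangle=\mu'\le\mu$. The restrictions on $A$ and $E$ are lifted in Sec.~\ref{sec:key}. Call $w_q,w_p$ the saturation probabilities and $w$ their average.

Let $\Pi$ project onto $|\hat p|\le\alpha$, and set $M=u(\hat q)\Pi$. Introduce a register $F$ whose space is the direct sum of a flag $|*\rangle$ and a copy of $B$, and define the isometry
\begin{equation}
V|v\rangle=(M|v\rangle)_B|*\rangle_F+|0\rangle_B\big(\sqrt{1-M^\dagger M}|v\rangle\big)_F .
\end{equation}
Since $u$ vanishes beyond $a$, and the vacuum has $\|\hat r|0\rangle\|=1$ and $\|\hat r^2|0\rangle\|=\sqrt3$, we have $\|\hat q^kV\|\le a^k$ for $k=1,2$. The Leibniz rule gives $\|\hat pM\|\le\alpha+\pi/4$ and $\|\hat p^2M\|\le\alpha^2+\pi\alpha/2+\pi^2/8$, so $\|\hat p^kV\|\le a^k$ as well. Thus $\phi=V\psi$ satisfies Eq.~(\ref{tame}), with $F$ given to Eve, and its marginal on $A$ is unchanged.

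Writing $u=u(\hat q)$, we have
\begin{equation}
1-M=(1-u)+(1-\Pi)-(1-u)(1-\Pi).
\end{equation}
Therefore the squared distance between $\phi$ and $\psi\otimes|*\rangle$ is
\begin{equation}
2\,\mathrm{Re}\langle1-M\rangle\le2(w_q+w_p+\sqrt{w_qw_p})\le6w .
\end{equation}
This has three consequences. Put $\Lambda=\max_K[-\ln P_0(K)]$, so that $\Lambda\ge\ln D$.
\begin{itemize}
\item The vector $\phi$ has $s\le(\sqrt2+\sqrt6)\sqrt w$.
\item The mean scores of $\phi$ and $\psi$ differ by at most $(\Lambda+|\chi_b|a^2+2|\chi_c|a\sqrt\mu)\sqrt{6w}$.
\item Their conditional entropies differ by at most $2\ln(D+2)\sqrt{6w}\le2.6\Lambda\sqrt{6w}$ (Appendix~\ref{app:cont}).
\end{itemize}
We now apply Eqs.~(\ref{tangent}), (\ref{shepb}) and (\ref{shepc}) to $\phi$ and add up the errors, using $a\ge4$ and $\delta\le\pi/2$. For the original state $\psi$, the result is
\begin{align}
&H(K|JE)\ge\E(f)-\Gamma\sqrt w-\chi_\mu(\mu'-\mu),\label{entropy}\\
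&\Gamma:=9\Lambda+12|\chi_b|a^2+11|\chi_c|a\sqrt\mu .\label{Gamma}
\end{align}
Bob's mode enters the right side only through the ADC output. Every bin contains an interval of length $\delta$ inside $[-a,a]$, so
\begin{equation}
\Lambda\le\frac{a^2}{2b_0}+\ln\frac{\sqrt{2\pi b_0}}{\delta}. \label{Lambda}
\end{equation}
For a fixed reference link, $\Gamma=O(\alpha^2+\ln D)$ at large $\alpha$.

\subsection{Data processing}

The parties fix in advance the block size $N$, two test thresholds $f_*$ and $w_*\ge0$, the key length $\ell$, and the error parameters $\varepsilon_{\rm cor}$ and $\varepsilon_{\rm sec}$. As in Ref.~\cite{Lev15}, PE follows error correction (EC), so that no rounds are sacrificed.

\begin{description}
\item[Sifting:] After all $N$ measurements, Bob announces his choices $J^N$.
\item[Error correction:] Bob sends a syndrome of $K^N$ with a fixed length of $\mathrm{leak}$ bits, from which Alice decodes a guess $\widehat K^N$. Any code is allowed, including the split non-binary scheme of Ref.~\cite{source}.
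\item[Verification:] The parties compare two-universal hashes of $t=\lceil-\log_2\varepsilon_{\rm cor}\rceil$ bits, and abort if they differ.
\item[Parameter estimation:] Alice aborts unless $\sum_if(x_i,\widehat K_i)\ge Nf_*$ and at most $Nw_*$ of the $\widehat K_i$ are saturated.
\item[Privacy amplification:] A random Toeplitz matrix compresses the binary forms of $(K^N,J^N)$ and $(\widehat K^N,J^N)$ to $\ell$ bits.
\end{description}

Eve may apply any joint operation to the $N$ signals. The protocol is $\varepsilon$-secure if its unnormalized output on acceptance is always within trace distance $\varepsilon$ of the same state with the two keys replaced by a shared, uniform and independent one.

\subsection{Composable finite-size key\label{sec:key}}

To pass from one round to $N$ rounds, we follow the method of weighted R\'enyi entropies of Van Himbeeck and Brown, as developed in Refs.~\cite{FKRV,MEAT}. For $X\ge0$ on finite-dimensional systems $ZE$, with $Z$ classical, define
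\begin{equation}
\mathcal N_\lambda(X)=\inf_{\sigma_E}\big\|\sigma_E^{-\lambda/2}X\sigma_E^{-\lambda/2}\big\|_{1/(1-\lambda)},
\end{equation}
where the infimum runs over full-rank states. For a state, this equals $\exp[-\lambda H^\uparrow_{1/(1-\lambda)}(Z|E)]$, with $H^\uparrow$ the sandwiched R\'enyi entropy. It is homogeneous and monotone in $X$, is at most $\tr X$, and is additive over operators with orthogonal supports in $E$~\cite{book}. We use three published results.

(i) For $0<\lambda\le1/2$, two-universal hashing of $Z$ to $\ell$ bits gives an output within trace distance $2^{\lambda\ell}\mathcal N_\lambda(X)$ of a uniform key decoupled from $E$ and the seed~\cite{Dupuis}. By homogeneity, $X$ may be unnormalized.

(ii) If $Z$ has $d$ values and $0<\kappa<\ln2/\ln(1+2d)$, then $H^\uparrow_{1+\kappa}(Z|E)\ge H(Z|E)-\kappa\ln^2(1+2d)/\ln2$~\cite{DFR}.

(iii) Suppose that a completely positive map $\mathcal M$ between finite-dimensional systems obeys $\mathcal N_\lambda[(\mathcal M\otimes\mathrm{id}_E)\omega]\le\tr\omega$ for all $E$ and all $\omega\ge0$. Then so does $\mathcal M^{\otimes N}$~\cite{DJKR,FKRV}.

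First we reduce to finite dimensions. Truncate and renormalize each two-mode squeezed vacuum at a large photon number. After Eve's attack, apply channels that map each $B$, and her system $E$, into large finite-dimensional subspaces. The resulting states converge in trace norm to the true one, and the security criterion is continuous in that norm. It is therefore enough to prove one bound for all sufficiently large truncations. Alice's marginal is now $\tau^{\otimes N}$, where $\tau$ is a truncated thermal state whose variance $\mu'$ increases to $\mu$.

Take $Z=(K,J)$, $0<\lambda\le1/\Gamma$ and $0<\theta\le1/2$. Give each round the weight
\begin{equation}
W=e^{\lambda f(x,K)}\sqrt{1-\theta\,\mathbf 1_{\rm sat}(K)} .
\end{equation}
Let $\mathcal M$ measure $AB$, multiply by $W$, and discard $x$. For $\tau'\ge0$, let $\mathcal G(\tau')$ be the supremum of $\mathcal N_\lambda[(\mathcal M\otimes\mathrm{id})\omega]$ over all $E$ and all $\omega\ge0$ with marginal $\tau'$ on $A$. In Appendix~\ref{app:one} we deduce from Eq.~(\ref{entropy}) that, for large truncations,
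\begin{equation}
\ln\mathcal G(\tau)\le-\lambda\ln2+\lambda^2\Gamma^2/\theta. \label{oneround}
\end{equation}

The function $\mathcal G$ is finite, homogeneous, and positive for $\tau'\ne0$. It is concave, because Eve may keep a flag for the components of a mixture. As $\tau$ has full rank, there is a supporting operator $L>0$ with $\mathcal G(\tau')\le\tr L\tau'$ for all $\tau'$, and equality at $\tau$. Applying (iii) to $\mathcal M(L^{-1/2}\cdot L^{-1/2})$, we find for every attack
\begin{equation}
\mathcal N_\lambda[(\mathcal M^{\otimes N}\otimes\mathrm{id})\omega]\le\tr(L\tau)^{\otimes N}=\mathcal G(\tau)^N .
\end{equation}

Let $X^{\rm pass}$ be the unnormalized state of $Z^NE$ on the event that the true data $(x^N,K^N)$ pass PE. On this event the product of the weights is at least $e^{N(\lambda f_*-\theta w_*)}$, since $\ln(1-\theta)\ge-2\theta$. Choose $\theta=\min\{1/2,\lambda\Gamma/\sqrt{w_*}\}$, so that $\theta w_*+\lambda^2\Gamma^2/\theta\le2\lambda\Gamma\sqrt{w_*}+2\lambda^2\Gamma^2$. By monotonicity,
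\begin{equation}
\frac{\ln\mathcal N_\lambda(X^{\rm pass})}{N\lambda}\le-f_*-\ln2+2\Gamma\sqrt{w_*}+2\lambda\Gamma^2 .
\end{equation}

Independent public seeds do not increase $\mathcal N_\lambda$. Given the seeds, Bob's announcements are a function of $Z^N$ with at most $2^{N+\mathrm{leak}+t}$ values. Taking $\sigma$ maximally mixed on this message shows that it multiplies $\mathcal N_\lambda$ by at most $2^{\lambda(N+\mathrm{leak}+t)}$.

The accepted runs with $\widehat K^N\ne K^N$ have probability at most $\varepsilon_{\rm cor}$, and they add at most this much to the distance. The other accepted runs lie in the passing event and have equal keys. By (i), they add at most $e^{\lambda\Theta}$, where
\begin{equation}
\Theta=(\ell+\mathrm{leak}+t)\ln2-N(f_*-2\Gamma\sqrt{w_*}-2\lambda\Gamma^2).
\end{equation}
Setting $\lambda\Gamma=\sqrt{\ln(1/\varepsilon_{\rm sec})/N}$ gives our first result.

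\textit{Under Eq.~(\ref{nyq}), and for $N\ge\ln(1/\varepsilon_{\rm sec})$, the protocol is $(\varepsilon_{\rm sec}+\varepsilon_{\rm cor})$-secure against general attacks whenever}
\begin{align}
(\ell+\mathrm{leak}+t)\ln2\le{}&N(f_*-2\Gamma\sqrt{w_*})\nonumber\\
&-3\Gamma\sqrt{N\ln(1/\varepsilon_{\rm sec})}, \label{key}
\end{align}
\textit{with $f$ and $\Gamma$ given by Eqs.~(\ref{score}) and (\ref{Gamma}).}

\section{Key rate and maximum loss\label{sec:loss}}

\subsection{Rate over a thermal-loss link}

Suppose that the actual link has transmissivity $T$ and excess noise in $[0,\xi]$, so that Bob's variance is $b\le b_0$. Assume $a^2\ge3b$. The Gaussian fourth moments then satisfy Eq.~(\ref{tame}), and $s^2=w\le e^{-\alpha^2/2b}$. Since $\E[-\ln P_0(K)]\ge H(K)$, Eqs.~(\ref{shepb}) and (\ref{shepc}) give
\begin{equation}
\E(f)\ge H(K)-\chi_0-|\chi_b|(b_0-b)-\Gamma\sqrt w .
\end{equation}

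The variance of $f$ is at most $\Gamma^2$, by Eq.~(\ref{fbound}). Choose $f_*=\E(f)-\Gamma/\sqrt{N\varepsilon_{\rm ab}}$ and $w_*=w/\varepsilon_{\rm ab}$. By the Chebyshev and Markov inequalities, each test fails with probability at most $\varepsilon_{\rm ab}$. Slepian--Wolf coding~\cite{SW} reaches the same failure probability with a leakage of $NH(K|x)+O(\sqrt N\ln D)$ nats. On the reference link, the rate $R=\ell\ln2/N$ therefore obeys
\begin{equation}
R\ge I(x:K)-\chi_0-C\,\Gamma\big(e^{-\alpha^2/4b_0}+N^{-1/2}\big), \label{rate}
\end{equation}
where $C$ depends only on the error parameters. For a practical code, $I(x:K)$ is replaced by $H(K)$ minus the leakage per round.

The first two terms form the leading part of the rate of Ref.~\cite{source}, obtained there for collective Gaussian attacks and exact outcomes. Note that this reference measures its cut-off in units of $\sqrt{b_0}$. With $\alpha^2=2b_0\ln N$, an ADC of $\log_2\ln N+O(1)$ bits satisfies Eq.~(\ref{nyq}), and the whole correction in Eq.~(\ref{rate}) is $O(N^{-1/2}\ln N)$.

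For a fixed receiver and $N\to\infty$, we may instead take $w_*=2w$ and let all the error parameters tend slowly to zero. This gives the asymptotic rate
\begin{equation}
R_\infty\ge I(x:K)-\chi_0-|\chi_b|(b_0-b)-4\Gamma e^{-\alpha^2/4b}. \label{asym}
\end{equation}

\subsection{An undetectable intercept-resend attack}

We now drop Eq.~(\ref{nyq}). Consider a thermal-loss link with any excess noise $\xi\ge0$, a receiver with $\alpha\ge2$, and a transmissivity
\begin{equation}
T\le T_0:=\frac{e^{-\alpha^2/4}}{6000\,\alpha^4D^3}. \label{T0}
\end{equation}
Let Eve heterodyne each input mode and multiply her outcome by $\sqrt T$, obtaining $d=(d_q,d_p)$. On the honest link, Bob's analog outcome is $\sqrt T$ times the input quadrature, plus noise of variance $1-T+T\xi$. As a measurement on the input, this is identical to reporting $d_J$ plus Gaussian noise of variance
\begin{equation}
1-\Delta,\qquad\Delta=T(2-\xi).
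\end{equation}

For $\Delta\le0$, Eve can send a displaced thermal state with these statistics~\cite{Namiki}. For $\Delta>0$, the uncertainty principle forbids any state from having them. However, Eve only needs to match the probabilities of the bins. Appendix~\ref{app:fake} shows that, for $0<\Delta\le2T_0$ and every $d$, some state reproduces the bin probabilities of both quadratures to any desired accuracy.

The idea is to add to a coherent state a weak and rapidly oscillating wave near each threshold. The wave moves probability across the threshold at first order in its amplitude. In the conjugate quadrature it appears only at second order, inside a saturated bin, where a probability of about $e^{-\alpha^2/2}$ is available. Eve can thus afford an amplitude of about $e^{-\alpha^2/4}$.

The target probabilities are uniformly continuous in $d$, so Eve may use one state for each cell of a fine grid. For either quadrature, her attack followed by Bob's receiver is then arbitrarily close in diamond norm to the honest link followed by the receiver. The same holds for any finite number of uses.

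Such an attack leaves no key~\cite{CLL}. Given Eve's record and the public discussion, Alice and Bob are uncorrelated. Eve can therefore sample a string that agrees with Alice's key as often as Bob's key does. For an $\varepsilon$-secure protocol with $\ell\ge1$ and acceptance probability $p_{\rm acc}$, this means $p_{\rm acc}-\varepsilon\le p_{\rm acc}/2+\varepsilon$. We arrive at our second result.

\textit{Under Eq.~(\ref{T0}), every $\varepsilon$-secure protocol in which Bob accesses the signals only through this receiver produces a key on the honest link with probability at most $4\varepsilon$.}

This covers any source, any rule for choosing or disclosing the quadratures, and any two-way classical processing.

\subsection{Maximum tolerable loss}

Let $T_{\min}$ be the infimum of the transmissivities at which some protocol with this receiver has a positive asymptotic rate on a pure-loss link. We have just shown that $T_{\min}\ge T_0$. For the other direction, let $\alpha\to\infty$, with $D$ obeying Eq.~(\ref{nyq}) and $\ln D=o(\alpha^2)$. Choose
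\begin{equation}
\mu=3,\qquad T=\alpha^5e^{-\alpha^2/4},
\end{equation}
and use the reference noise $\xi=T$. Then $b=1+2T$ and $b_0-b=T^2$. Eqs.~(\ref{nupm}) and (\ref{nu0}) give
\begin{align}
&\nu_+=3-2T+O(T^2),\quad\nu_0=3-4T+O(T^2),\nonumber\\
&\nu_-=1+T^2+O(T^3).
\end{align}
Since $g'(3)=\frac12\ln2$, we have $\chi_0=T\ln2+o(T)$.

The three eigenvalues have bounded derivatives in $b$ and $c$, while $g'(\nu_-)=O(\ln\frac1T)$. Thus $\chi_b$ and $\chi_c$ are $O(\alpha^2)$, and Eqs.~(\ref{Gamma}) and (\ref{Lambda}) give $\Gamma=O(\alpha^4)$. Because $T\alpha^2\to0$, the last two terms of Eq.~(\ref{asym}) are $O(T^2\alpha^2)$ and $O(T/\alpha)$.

Finally, $x$ is Gaussian, so $I(x:K)\ge-\frac12\ln(1-\rho^2)$, where $\rho$ is the correlation coefficient of $x$ and $y_K$. As $\E(x|y)$ is linear in $y$, this coefficient is $\sqrt{2T/b}$ times that of $y$ and $y_K$. The latter tends to $1$, because $\delta\to0$ and $\alpha\to\infty$. Hence $I(x:K)\ge T-o(T)$, and
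\begin{equation}
R_\infty\ge[1-\ln2-o(1)]\,T>0 .
\end{equation}
\textit{For these receivers and all sufficiently large $\alpha$,}
\begin{equation}
\frac{e^{-\alpha^2/4}}{6000\,\alpha^4D^3}\le T_{\min}\le\alpha^5e^{-\alpha^2/4}. \label{reach}
\end{equation}
In particular, $\ln(1/T_{\min})=[1/4+o(1)]\alpha^2$. The constant $1/4$ in the exponent of Eq.~(\ref{asym}) cannot be increased, since the same calculation would then produce a key below $T_0$.

\section{Conclusions\label{sec:end}}

We have shown that the Gaussian-modulated homodyne protocol is composably secure against general attacks when all of its data processing uses the output of a saturating ADC. We have also shown that such a receiver has a finite reach even on a noiseless link, and we have found this reach to leading order. Gaussian modulation with one-way reverse reconciliation attains it, using about $\alpha^2/\pi$ levels. Other sources, two-way processing and polynomially finer resolution cannot improve the leading term.

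Some limitations remain. The constant $\Gamma$ comes from worst-case operator norms and is typically in the thousands, so Eq.~(\ref{key}) needs much longer blocks than those simulated in Ref.~\cite{source}. Alice's modulation is ideal, and Bob's detector has no trusted noise or dither. We have not determined the reach of converters that are coarser than Eq.~(\ref{nyq}), for which only the bound $T_{\min}\ge T_0$ is established.

\appendix

\section{Continuity of the conditional entropy\label{app:cont}}

Fix $J$, let $P_k$ be the $D$ bin projectors, and take $E$ finite-dimensional. This covers Sec.~\ref{sec:ent}, where $\psi$ has finite Schmidt rank across $B$ and $AE$, so that only a finite-dimensional part of $F$ is used. For a vector $v$, set $\rho_k=\tr_{AB}(P_k|v\rangle\langle v|)$, $\rho=\sum_k\rho_k$, and
\begin{equation}
\mathcal H(v)=\tr\rho\ln\rho-\sum_k\tr\rho_k\ln\rho_k .
\end{equation}
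For unit vectors this is $H(K|E)$. Along the segment joining two unit vectors, $\mathcal H$ is continuous, and the ranks are constant outside a finite set of points. Away from that set, with logarithms taken on the supports,
\begin{equation}
\dot{\mathcal H}=2\,\mathrm{Re}\langle\dot v|Q|v\rangle,\quad Q=\sum_kP_k\otimes(\ln\rho-\ln\rho_k).
\end{equation}

Let $l_{ki}$ and $l_j$ be the nonzero eigenvalues of $\rho_k$ and $\rho$, with eigenvectors $e_{ki}$ and $e_j$. Give the ratio $r=l_{ki}/l_j$ the probability $l_{ki}|\langle e_{ki}|e_j\rangle|^2/\|v\|^2$. Then $\|Qv\|^2=\|v\|^2\,\E(\ln^2r)$. We have $\E(1/r)\le D$, and $\E(r)\le1$ because $\rho_k\le\rho$. As in Ref.~\cite{TCR}, we use $\ln^2r\le\ln^2(r+1/r+1)$ and the concavity of $\ln^2$ on $[3,\infty)$. This gives $\|Qv\|\le\ln(D+2)$ for $\|v\|\le1$. Integrating along the segment,
\begin{equation}
|\mathcal H(v_1)-\mathcal H(v_0)|\le2\ln(D+2)\,\|v_1-v_0\| .
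\end{equation}

\section{The weighted bound for one round\label{app:one}}

Here we prove Eq.~(\ref{oneround}). Take any state with marginal $\tau$ on $A$. Eq.~(\ref{entropy}) applies to it, since giving Eve a purification cannot increase $H(K|JE)$.

For $k=0,1,2$, let $X_k$ be the operator on $ZE$ obtained with weight $W^k$. The $2\times2$ block matrix with diagonal blocks $X_0,X_2$ and off-diagonal blocks $X_1$ is positive. Hence $X_1=X_0^{1/2}YX_2^{1/2}$ with $\|Y\|\le1$. Recall that $\|AB\|\le\|BA\|$ in every Schatten norm when $AB$ is Hermitian. Together with H\"older's inequality, this gives
\begin{align}
\|\sigma^{-\lambda/2}X_1\sigma^{-\lambda/2}\|_{\frac1{1-\lambda}}&\le\|\sigma^{-\lambda}X_1\|_{\frac1{1-\lambda}}\nonumber\\
&\le\|\sigma^{-\lambda}X_0^{1/2}\|_{\frac2{1-2\lambda}}\|X_2^{1/2}\|_2 .
\end{align}
Optimizing over $\sigma$,
\begin{equation}
\mathcal N_\lambda(X_1)^2\le\mathcal N_{2\lambda}(X_0)\,\E(W^2). \label{holder}
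\end{equation}

Put $\beta=\lambda\Gamma\le1$. Since $\Gamma\ge9\ln D$ and $D\ge4$, we have $\ln(1+4D)\le0.228\,\Gamma$ and $\kappa:=2\lambda/(1-2\lambda)\le2.39\lambda$. Result (ii) thus applies with $d=2D$. As $J$ is uniform and independent of $E$, it gives
\begin{equation}
\ln\mathcal N_{2\lambda}(X_0)\le-2\lambda[\ln2+H(K|JE)]+0.36\beta^2. \label{first}
\end{equation}

Let $m$ be the midpoint of the range of the part of $f$ that does not involve $x$. Set $G=\max\{1,|x|/\sqrt{\mu-1}\}$. From Eqs.~(\ref{score}) and (\ref{Gamma}),
\begin{equation}
|f-m|\le\Big(\frac{\Lambda+|\chi_b|a^2}2+|\chi_c|a\sqrt{2\mu}\Big)G\le\frac{\Gamma G}7. \label{fbound}
\end{equation}
For Gaussian $x$ we have $\E(G^2)<2$ and
\begin{equation}
\E(G^2e^{2G/7})\le e^{2/7}+2\big(1+\tfrac4{49}\big)e^{2/49}<4 .
\end{equation}
Both strict inequalities persist for large truncations, because $\tau$ is at most $1+o(1)$ times the thermal state.

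For $U=2\lambda(f-m)$, it follows that $\E(U^2)\le(0.41\beta)^2$ and $\E(e^U-1-U)\le\E(U^2e^{|U|})/2\le\beta^2/6$. Now use
\begin{equation}
e^U(1-\theta\mathbf 1_{\rm sat})\le e^U-\theta\mathbf 1_{\rm sat}(1+U),
\end{equation}
together with the Cauchy--Schwarz inequality and $\ln z\le z-1$. The result is
\begin{equation}
\ln\E(W^2)\le2\lambda\E(f)+\beta^2/6-\theta w+0.21\beta\sqrt w .
\end{equation}
We insert Eq.~(\ref{entropy}) and note that $2.21\beta\sqrt w-\theta w\le1.23\beta^2/\theta$. This gives
\begin{equation}
\ln\E(W^2)\le2\lambda H(K|JE)+\frac{4\beta^2}{3\theta}+2\lambda\chi_\mu(\mu'-\mu). \label{second}
\end{equation}
When Eqs.~(\ref{first}) and (\ref{second}) are inserted in Eq.~(\ref{holder}), the entropies cancel. Since $\theta\le1/2$, we are left with
\begin{equation}
\ln\mathcal N_\lambda(X_1)\le-\lambda\ln2+0.76\beta^2/\theta+\lambda\chi_\mu(\mu'-\mu).
\end{equation}
The last term does not depend on the attack and tends to zero with the truncation. This proves Eq.~(\ref{oneround}).

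\section{States with prescribed bin probabilities\label{app:fake}}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. We want the bin probabilities of two normal variables with means $d_q,d_p$ and variance $1-\Delta$. Parity and complex conjugation reflect the quadratures, and the ADC is symmetric, so we may assume $d_q,d_p\ge0$. Note also that $\delta\le\alpha$.

\subsection{Large displacements}

Suppose $d_q\ge2\alpha$; the case $d_p\ge2\alpha$ is symmetric. The target probability that $q$ misses the top bin is at most $\Phi(-\alpha/\sqrt{1-\Delta})$. The target probability that $p$ hits the top bin is at least this number. The two distributions can therefore be coupled so that one of the outcomes is always the top bin. Each such pair of outcomes is produced, to any accuracy, by a wavefunction supported in the required bin of one quadrature and displaced far along the other. Eve sends the corresponding mixture.

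\subsection{Moderate displacements}

Now let $d_q,d_p\le2\alpha$, and move the origin to $d$. The $m=2(D-1)$ thresholds $t_i$ of the two quadratures then lie in $[-3\alpha,\alpha]$. We will match the distribution functions exactly at all of them.

For a threshold $t_i$ of $\hat q$, define
\begin{align}
z_i(q)&=\sinc^n\!\Big(\frac{q-t_i}\delta\Big)\,e^{\mathrm{i}\Omega(q-t_i)},\\
h_i(q)&=z_i'(q)-qz_i(q)/2 ,
\end{align}
where $\sinc r=\sin(\pi r)/(\pi r)$, $n=\lceil2\alpha^2\rceil+2$ and $\Omega=n\pi/\delta+\alpha$. For a threshold of $\hat p$, use the same formula and apply the antiunitary map that exchanges the two quadratures and fixes the vacuum $\psi_0=\sqrt\varphi$. These vectors have three properties, which we state for $\hat q$.

First, $\psi_0h_i=(\psi_0z_i)'$. Thus $h_i$ is orthogonal to $\psi_0$. At a threshold $t_l$ of the same quadrature, $\int_{-\infty}^{t_l}\psi_0h_i$ equals $\psi_0(t_l)$ if $l=i$, and vanishes otherwise.

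Second, $z_i$ and $h_i$ contain only wavenumbers of at least $\alpha$. In the conjugate quadrature, $h_i$ is therefore supported in $[2\alpha,\infty)$, above every threshold.

Third, $|\sinc'|\le\pi$ and $n\le2.75\alpha^2$ give
\begin{equation}
\frac{|h_i(q)|}{|\sinc[(q-t_i)/\delta]|^{n-1}}\le\frac{2n\pi}\delta+3\alpha\le\frac{21\alpha^2}\delta .
\end{equation}
We have $\int\sinc^2=1$, $1/\delta\le D/(2\alpha)$, and $|\sinc r|\le1/\pi$ for $|r|\ge1$. With $H:=221\alpha^3D$, it follows that
\begin{equation}
\|h_i\|^2\le H,\qquad\int_{|q-t_i|\ge\delta}|h_i|^2\le He^{-4\alpha^2}. \label{htail}
\end{equation}

Set $r_i=\psi_0(\max\{|t_i|,\alpha\})$, $k_i=r_i\psi_0(t_i)$ and $\zeta=1/(mH)$. For each choice of signs $\epsilon\in\{\pm1\}^m$, define the state
\begin{equation}
\sigma_\epsilon=\frac1{\mathcal Z}\sum_{i=1}^m|\psi_i\rangle\langle\psi_i|,\qquad\psi_i=\psi_0+\epsilon_i\zeta r_ih_i ,
\end{equation}
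where $\mathcal Z=m+\zeta^2\sum_ir_i^2\|h_i\|^2\le m+1$. Let $F_l$ be its distribution function at $t_l$, in the quadrature to which $t_l$ belongs. Let $n_{il}$ be the squared norm of the part of $h_i$ below $t_l$ in that quadrature. The first two properties give
\begin{align}
&\mathcal Z[F_l-\Phi(t_l)]=2\epsilon_l\zeta k_l+\zeta^2\sum_iE_{il},\label{cdf}\\
&E_{il}=r_i^2n_{il}-r_i^2\Phi(t_l)\|h_i\|^2 .
\end{align}

We claim that both terms of $E_{il}$ lie in $[0,Hk_l]$, so that $|E_{il}|\le Hk_l$. For $|t_l|\le\alpha$, this follows from $r_i^2\le\varphi(\alpha)\le k_l$. For $t_l<-\alpha$ we have $k_l=\varphi(t_l)\ge\Phi(t_l)$, which bounds the second term. For the first term there are three cases.
\begin{itemize}
\item If $t_i$ belongs to the other quadrature, then $n_{il}=0$.
\item If $t_i\le t_l$, then $r_i^2\le\varphi(t_l)$.
\item If $t_i\ge t_l+\delta$, then Eq.~(\ref{htail}) gives $r_i^2n_{il}\le H\varphi(\alpha)e^{-4\alpha^2}=H\varphi(3\alpha)\le H\varphi(t_l)$.
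\end{itemize}
This proves the claim. Since $\zeta mH=1$, Eq.~(\ref{cdf}) yields
\begin{equation}
\epsilon_l[F_l-\Phi(t_l)]\ge\frac{\zeta k_l}{m+1}\ge\frac{k_l}{884\,\alpha^3D^3}. \label{push}
\end{equation}

The target value is $F_l^*=\Phi(t_l/\sqrt{1-\Delta})$. Using $\varphi(t_l)\le e^{\alpha^2/4}k_l$ and $\Delta\le2T_0$, we find
\begin{equation}
|F_l^*-\Phi(t_l)|\le3\alpha\Delta\,\varphi(t_l)\le\frac{k_l}{1000\,\alpha^3D^3}.
\end{equation}
Comparison with Eq.~(\ref{push}) shows that $\epsilon_l(F_l-F_l^*)>0$ for every $l$. The vectors $F-F^*$ thus meet every open orthant as $\epsilon$ varies, and no hyperplane can separate them from the origin. Hence some mixture of the states $\sigma_\epsilon$ has exactly the required bin probabilities.

\begin{thebibliography}{99}
\bibitem{review} S. Pirandola \textit{et al.}, Adv. Opt. Photon. \textbf{12}, 1012 (2020); V. C. Usenko \textit{et al.}, arXiv:2501.12801.
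\bibitem{GG02} F. Grosshans and P. Grangier, Phys. Rev. Lett. \textbf{88}, 057902 (2002).
\bibitem{extremal} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 080502 (2006); M. Navascu\'es, F. Grosshans, and A. Ac\'in, \textit{ibid.} \textbf{97}, 190502 (2006); R. Garc\'ia-Patr\'on and N. J. Cerf, \textit{ibid.} \textbf{97}, 190503 (2006).
\bibitem{source} A. G. Mountogiannakis, P. Papanastasiou, B. Braverman, and S. Pirandola, \textit{Composably secure data processing for Gaussian-modulated continuous variable quantum key distribution}, arXiv:2103.16589.
\bibitem{improved} S. Pirandola and P. Papanastasiou, arXiv:2301.10270.
\bibitem{Lev15} A. Leverrier, Phys. Rev. Lett. \textbf{114}, 070501 (2015).
\bibitem{Lev17} A. Leverrier, Phys. Rev. Lett. \textbf{118}, 200501 (2017).
\bibitem{Lev26} A. Leverrier, \textit{Finite-key security of Gaussian-modulated CVQKD without active symmetrisation}, arXiv:2612.19372.
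\bibitem{Lupo} C. Lupo, Phys. Rev. A \textbf{102}, 022623 (2020).
\bibitem{Qin} H. Qin, R. Kumar, and R. All\'eaume, arXiv:1511.01007.
\bibitem{range} M. R. Ray and S. J. van Enk, arXiv:1302.5087; J. E. Bourassa and H.-K. Lo, arXiv:1810.05654.
\bibitem{Furrer} F. Furrer \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 100502 (2012).
\bibitem{LupoOuyang} C. Lupo and Y. Ouyang, PRX Quantum \textbf{3}, 010341 (2022).
\bibitem{Kanitschar} F. Kanitschar, I. George, J. Lin, T. Upadhyaya, and N. L\"utkenhaus, arXiv:2301.08686.
\bibitem{Kamin} L. Kamin, I. George, J. Burniston, and F. Kanitschar, arXiv:2609.16105. See also M. Navarro, M. Ara\'ujo, A. Ac\'in, and C. Pascual-Garc\'ia, arXiv:2606.20346.
\bibitem{Sheppard} W. F. Sheppard, Proc. London Math. Soc. \textbf{29}, 353 (1898); B. Widrow and I. Koll\'ar, \textit{Quantization Noise} (Cambridge University Press, 2008).
\bibitem{Namiki} R. Namiki and T. Hirano, arXiv:quant-ph/0403115.
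\bibitem{Gauss} C. Weedbrook \textit{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Upadhyaya} T. Upadhyaya, T. van Himbeeck, J. Lin, and N. L\"utkenhaus, PRX Quantum \textbf{2}, 020325 (2021).
\bibitem{FKRV} O. Fawzi, J. Kochanowski, C. Rouz\'e, and T. Van Himbeeck, arXiv:2502.01611. This work credits the reduction of linear input constraints to T. Van Himbeeck and P. Brown.
\bibitem{MEAT} A. Arqand and E. Y.-Z. Tan, \textit{Marginal-constrained entropy accumulation theorem}, arXiv:2502.02563.
\bibitem{book} M. Tomamichel, \textit{Quantum Information Processing with Finite Resources} (Springer, 2016), Chap.~5.
\bibitem{Dupuis} F. Dupuis, \textit{Privacy amplification and decoupling without smoothing}, arXiv:2105.05342.
\bibitem{DFR} F. Dupuis, O. Fawzi, and R. Renner, Commun. Math. Phys. \textbf{379}, 867 (2020), Lemma~B.9, here converted to nats.
\bibitem{DJKR} I. Devetak, M. Junge, C. King, and M. B. Ruskai, Commun. Math. Phys. \textbf{266}, 37 (2006).
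\bibitem{SW} D. Slepian and J. K. Wolf, IEEE Trans. Inf. Theory \textbf{19}, 471 (1973).
\bibitem{CLL} M. Curty, M. Lewenstein, and N. L\"utkenhaus, Phys. Rev. Lett. \textbf{92}, 217903 (2004).
\bibitem{TCR} M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory \textbf{55}, 5840 (2009).
\end{thebibliography}
\end{document}
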